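\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Dcal}{\mathcal D}

\title{Pairs of contractable 2-connected subgraphs in 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tao recently proved that a minimally 3-connected graph with two disjoint cycles has a contractable induced cycle, fan, 2-crown or 3-crown. We remove the minimality assumption, allowing edges between the centres of a crown, and show that there are always two such subgraphs with at most one common vertex. The second statement is new for minimally 3-connected graphs as well. In general there is no third subgraph, the two cannot be made disjoint, and no single fan or crown can be left out of the list. We also prove a version that avoids all but one vertex of a prescribed 2-connected subgraph. The main step is a complete description of the inclusion-minimal contractable 2-connected induced subgraphs of a 3-connected graph. As a consequence, all 3-connected graphs are generated from those without two disjoint cycles by vertex expansions alone.
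\end{abstract}

\section{Introduction}\label{sec:introduction}

Contracting a connected subgraph $H$ of a 3-connected graph $G$ to a single vertex gives a graph $G/H$, and $H$ is called contractable when this graph is again 3-connected. The classical case is that of an edge, which underlies Tutte's wheel theorem~\cite{Tutte1961}. For inductive proofs one often needs to know that there are several contractable subgraphs, or that one can be found away from a given part of the graph. Kriesell~\cite{Kriesell} surveys results of this kind.

Thomassen and Toft~\cite{ThomassenToft} showed that every 3-connected graph has an induced cycle whose complement is connected and has all its cycles in one block. They obtained a contractable induced cycle when the graph has minimum degree at least four and is not $K_5$; see also the account in~\cite{Conlon}. Barnette~\cite{Barnette1998} showed that, apart from $K_5$, a 3-connected graph with no contractable cycle has a triangle through a vertex of degree three, or a $K_{2,3}$ whose larger class consists of such vertices. These last two subgraphs need not be contractable. Tao~\cite[Theorem~2]{Tao} found a list in which every member is contractable: if $G$ is minimally 3-connected and is not a wheel or a $K_{3,n}$, then some induced cycle, fan, 2-crown or 3-crown of $G$ is contractable. This theorem supplies one subgraph, gives no control over its position, and applies to a general 3-connected graph only after edges have been deleted.

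We remove these three restrictions. Our theorem covers every 3-connected graph that has any contractable 2-connected subgraph. The only change to the four families is that the centres of a crown may be adjacent, and that a 3-crown may have fewer than three teeth. For minimally 3-connected graphs this change adds nothing to the list.

\subsection*{Notation and main results}

Graphs are finite and simple, and disjoint means vertex-disjoint. Loops and parallel edges created by a contraction are removed. We write $G-H$ for $G-V(H)$. If $B$ is a subgraph and $S$ is a vertex, vertex set or subgraph outside $B$, then $N_B(S)$ is the set of vertices of $B$ with a neighbour in $S$. A vertex is \emph{cubic} if its degree in the whole graph $G$ is three.

A \emph{side} of a 3-connected graph $G$ is an induced subgraph $A$ such that both $A$ and $G-A$ are 2-connected. The sides are exactly the contractable 2-connected induced subgraphs (Lemma~\ref{lem:contract}). A side is \emph{minimal} if it properly contains no other side.

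\begin{definition}\label{def:objects}
An induced subgraph $H$ of a graph $G$ is \emph{basic} if it is a cycle or has one of the following forms.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A \emph{fan} consists of an induced path $y_1\cdots y_k$ of cubic vertices, where $k\ge2$, and a \emph{centre} $x$ adjacent to every $y_i$.
\item An \emph{extended 2-crown} has a vertex partition $(X,Y)$ with $|X|=2$ and $|Y|\ge2$, such that every $y\in Y$ is cubic and has neighbourhood $X$ in $H$.
\item An \emph{extended 3-crown} is 2-connected and has a vertex partition $(X,Y)$ with $|X|=3$ and $|Y|\ge1$, such that every $y\in Y$ has neighbourhood $X$ in $G$ and every $x\in X$ has exactly one neighbour outside $H$.
\end{enumerate}
In (ii) and (iii), the vertices of $X$ are the \emph{centres} and those of $Y$ are the \emph{teeth}.
\end{definition}

Fans are the same as in~\cite{Tao}. For $r\in\{2,3\}$, an \emph{$r$-crown} in that paper is an induced $K_{r,n}$, $n\ge r$, in which the class of size $n$ consists of cubic vertices.

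Let $\Dcal$ consist of the wheels (including $K_4$), the graphs $K_5$ and $K_5-e$, and the graphs $K_{3,n}$, $n\ge3$, with any edges added inside a class of size three. By Dirac's theorem~\cite{Dirac1963}, these are the 3-connected graphs without two disjoint cycles. In particular, they have no sides.

\begin{theorem}\label{thm:main}
Every 3-connected graph not in $\Dcal$ has two contractable basic subgraphs with at most one common vertex.
\end{theorem}

We derive this from a rooted statement. A \emph{matched $K_4$} in $G$ is a subgraph $K_4$ whose vertices have degree four in $G$ and whose four leaving edges are disjoint. A cycle is \emph{essential} if it is not contained in a matched $K_4$.

\begin{theorem}\label{thm:rooted}
Let $R$ be a 2-connected subgraph of a 3-connected graph $G$. If $G-R$ contains an essential cycle of $G$, then $G$ has a contractable basic subgraph with at most one vertex in $R$.
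\end{theorem}

Both results rest on Theorem~\ref{thm:minimal}, which determines all minimal sides. The examples below show that they are sharp. The first two extend examples from~\cite{Tao}. In each of these two, contracting one half gives a member of $\Dcal$, and 3-connectivity follows from Lemma~\ref{lem:expand}.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{Every fan and every extended 3-crown is needed, and there may be only two sides.}
Take two copies of the graph in question. Join corresponding vertices by three edges, at $x,y_1,y_k$ for a fan and at the centres for a crown. A 2-connected subgraph meeting both copies uses at least two of these edges, so one of any two complementary sides lies within a copy. The copies are minimal sides by Theorem~\ref{thm:minimal}. Hence they are the only sides.

\item \emph{Every extended 2-crown is needed.}
Take four vertices $x_1,x_2,x_1',x_2'$, the edge $x_2x_2'$, and two further sets $Y,Y'$ of $n\ge2$ vertices each. Join all of $Y$ to $x_1,x_2,x_1'$ and all of $Y'$ to $x_1',x_2',x_1$. A side contains exactly two of the four named vertices, together with their common neighbours in $Y\cup Y'$. It cannot contain both $x_1$ and $x_1'$, as its complement would be an edge. Thus every side is a $K_{2,n}$. After all edges between $\{x_1,x_1'\}$ and $\{x_2,x_2'\}$ are added, every side is a $K_{2,n}$ with its centres joined.

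\item \emph{Arbitrarily long cycles are needed.}
Fans and extended crowns have girth at most four, while 3-connected graphs can have arbitrarily large girth.

\item \emph{The common vertex cannot be avoided.}
Take a path $p_1\cdots p_6$, a vertex $z$ adjacent to $p_1,p_2,p_5,p_6$, and a vertex $v$ adjacent to $p_1,p_3,p_4,p_6$. Deleting $z$ or $v$ leaves a Hamiltonian graph, four internally disjoint paths join $z$ and $v$, and each $p_i$ is adjacent to $z$ or $v$. So the graph is 3-connected, and minimally so because every edge has a cubic end. A side contains exactly one of $z,v$, together with an initial or final segment of the path. This leaves four sides: the triangles $zp_1p_2$ and $zp_5p_6$, and their complements. Each complement is a 5-cycle with one chord, which is not basic. Thus ``at most one'' cannot be replaced by ``no'' in either theorem.

\item \emph{The cycle in Theorem~\ref{thm:rooted} must be essential.}
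Suppose $Q=G-R$ is a matched $K_4$, as when two copies of $K_4$ are joined by a perfect matching. A 2-connected subgraph with at most one vertex in $R$ lies in $Q$. No triangle of $Q$ is a side, and $Q$ is not basic.
\end{enumerate}

The proof has three steps. We first show that a side $A$ is minimal exactly when every connected subgraph of $A$ with two neighbours in $G-A$ meets every cycle of $A$. Next we determine the sides with this property. Either one vertex meets all cycles of $A$ and we examine the remaining tree, or we apply Dirac's theorem to an auxiliary graph built from $A$. Finally, if a minimal side is neither basic nor a matched $K_4$, we show that part of it forms a contractable basic subgraph with one outside vertex. Matched copies of $K_4$ are avoided by a separate argument. We do not use the theorems of~\cite{Tao} or~\cite{ThomassenToft}.

\section{Preliminaries}\label{sec:preliminaries}

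In this section and the next, $G$ is a 3-connected graph. We begin with two known facts and include their short proofs. The first is standard; see~\cite[Lemma~4]{Tao}.

\begin{lemma}\label{lem:contract}
A connected subgraph $H$ of $G$ is contractable if and only if $G-H$ is 2-connected.
\end{lemma}
\begin{proof}
Let $h$ be the contracted vertex. Necessity holds because $G/H-h=G-H$. If $G-H$ is 2-connected, then $G/H$ has at least four vertices and no separating set of size at most two contains $h$. Such a set avoiding $h$ would separate $G$.
\end{proof}

The second is a case of a partition argument of Thomassen~\cite{Thomassen1983}; see also~\cite{Kriesell}.

\begin{lemma}\label{lem:extend}
If $A_0,B_0$ are disjoint 2-connected subgraphs of $G$, then some side contains $A_0$ and is disjoint from $B_0$.
\end{lemma}
\begin{proof}
Choose disjoint 2-connected induced subgraphs $A\supseteq A_0$ and $B\supseteq B_0$ covering as many vertices as possible. An uncovered vertex $v$ has three paths to $A\cup B$ that share only $v$. Two of them end in the same one of $A,B$ and can be added to it, a contradiction.
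\end{proof}

Let $A$ be a side and $B=G-A$. For a vertex, vertex set or subgraph $S$ of $A$, the members of $N_B(S)$ are the \emph{labels} of $S$. A \emph{link} is a connected subgraph of $A$ with at least two labels. The next lemma expresses the idea, used in~\cite{ThomassenToft}, of enlarging a block in the complement of a cycle.

\begin{lemma}\label{lem:link}
If a cycle $C$ of a side $A$ is disjoint from a link, then $C$ lies in a side properly contained in $A$. Moreover, $A$ is minimal if and only if every link meets every cycle of $A$.
\end{lemma}
\begin{proof}
The link contains the nonempty interior of a path between two distinct vertices of $B=G-A$. The union of $B$ and this path is 2-connected and disjoint from $C$, so Lemma~\ref{lem:extend} gives the first assertion. Conversely, let $A'$ be a side properly contained in $A$. Since $G-A'$ is 2-connected, every component of $A-A'$ is a link, and it misses the cycles of $A'$.
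\end{proof}

Let $A$ be a 2-connected graph that is not a cycle. A \emph{branch vertex} of $A$ has degree at least three in $A$. A \emph{thread} is a component of the subgraph induced by the vertices of degree two. Each thread $S$ is a path joined to two distinct branch vertices, which we call its \emph{ends}; they do not belong to $S$. A cycle meeting $S$ contains both ends. The graph $A-S$ has minimum degree at least two, so it contains a cycle.

\begin{lemma}\label{lem:facts}
Let $A$ be a minimal side that is not a cycle, and let $B=G-A$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Three disjoint edges join $A$ to $B$.
\item Every thread of $A$ has exactly one label. Its vertices are cubic and adjacent to that label.
\item $A$ has no two disjoint cycles.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Menger's theorem. Every vertex of a thread has a label because $G$ has minimum degree at least three. A thread misses a cycle of $A$, so it is not a link. This proves (ii).

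For (iii), let $C,C'$ be disjoint cycles of $A$, and take three disjoint paths from $B$ to $C\cup C'$ with no inner vertex in $B\cup C\cup C'$. We may assume that two of them end on $C$. Together with $C$, and without their ends in $B$, they form a link disjoint from $C'$. This contradicts Lemma~\ref{lem:link}.
\end{proof}

The following variant of~\cite[Lemma~6(ii)]{Tao} lets us contract part of a side together with its label.

\begin{lemma}\label{lem:swap}
Let $A$ be a side, and let $S\subseteq V(A)$ have exactly one label $b$. If $A-S$ is 2-connected or is a $K_2$, then $G-S-b$ is 2-connected.
\end{lemma}
\begin{proof}
Put $J=A-S$ and $G'=G-S-b$. Then $G'$ has at least four vertices. Let $v\in V(G')$. The graph $J-v$ is nonempty and connected, and every vertex of $G'-v$ has a path to it in $G-\{b,v\}$. A shortest such path avoids $S$, since all neighbours of $S$ other than $b$ lie in $J$. Hence $G'-v$ is connected.
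\end{proof}

We use one structural result from the literature in the proof of the main theorem.

\begin{theorem}[Dirac~\cite{Dirac1963}]\label{thm:dirac}
A 3-connected graph contains two disjoint cycles if and only if it is not in $\Dcal$.
\end{theorem}

The last lemma of this section deals with matched copies of $K_4$. An edge leaving a matched $K_4$ lies in no triangle. Consequently, every cycle through such an edge is essential.

\begin{lemma}\label{lem:matched}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A side contains an essential cycle if and only if it is not a matched $K_4$.
\item If $G\notin\Dcal$, then $G$ has two disjoint essential cycles.
\item A side that is not a matched $K_4$ contains a minimal side that is not a matched $K_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a matched $K_4$ named $Q$, let $q_1,\ldots,q_4$ be its vertices and let $r_i$ be the neighbour of $q_i$ outside $Q$.
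\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A matched $K_4$ has no essential cycle. Conversely, if a side $A$ has none, then it contains three vertices of a matched $K_4$, say $Q$. It also contains the fourth, which would otherwise have degree at most one in $G-A$. If $A\ne Q$, then an edge leaving $Q$ lies on a cycle of $A$, and that cycle is essential. Thus $A=Q$.

\item By Theorem~\ref{thm:dirac} and Lemma~\ref{lem:extend}, there are two complementary sides. By (i), we may assume that one is a matched $K_4$, say $Q$. The 2-connected graph $G-Q$ has two disjoint paths from $\{r_1,r_2\}$ to $\{r_3,r_4\}$. Closing each through the corresponding edge of $Q$ gives two disjoint essential cycles.

\item Among the sides contained in the given one, choose a smallest side $A$ that is not a matched $K_4$, and put $B=G-A$. Suppose $A$ is not minimal. Then it properly contains a matched $K_4$, say $Q$. As $A$ is 2-connected, every component of $A-Q$ contains at least two of the $r_i$.

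Choose three disjoint paths $P_1,P_2,P_3$ from $Q$ to $B$ of minimum total length, numbered so that $P_i$ starts with $q_ir_i$. We claim that $r_4\in V(A)$. Otherwise the edge $q_4r_4$ can replace one of the paths: the one ending at $r_4$ if there is one, and any $P_i$ with $r_i\in V(A)$ if there is not. In both cases the replaced path has length at least two, contrary to the choice of the paths.

The component of $A-Q$ containing $r_4$ contains some $r_i$ with $i\le3$. Hence $A-Q$ has a path $L$, possibly trivial, that starts at $r_4$ and meets $P_1\cup P_2\cup P_3$ exactly in its last vertex. Say that this vertex is on $P_1$. Then $L\cup P_1$ and the edges $q_1q_4,q_4r_4$ contain a cycle $C$ of $A$ through $q_4r_4$, so $C$ is essential. The paths $P_2-B$ and $P_3-B$ and the edge $q_2q_3$ form a link disjoint from $C$. By Lemma~\ref{lem:link}, a side properly contained in $A$ contains $C$. It is not a matched $K_4$, contrary to the choice of $A$.\qedhere
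\end{enumerate}
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For distinct vertices $u,v$, a \emph{$u$--$v$ bundle} is a union of at least two internally disjoint paths from $u$ to $v$. We now describe all minimal sides.

\begin{theorem}\label{thm:minimal}
A side $A$ of a 3-connected graph is minimal if and only if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $A$ is a cycle.
\item $A$ is a bundle of at least three paths, and each thread has exactly one label.
\item $A$ is obtained from a path $y_1\cdots y_k$, $k\ge2$, and a further vertex $x$ by adding the edges $xy_i$ for $1<i<k$, an $x$--$y_1$ bundle $\Theta_1$ and an $x$--$y_k$ bundle $\Theta_2$, each with new inner vertices. Each of $\Theta_1-x$ and $\Theta_2-x$ has exactly one label, and $y_i$ has no label for $1<i<k$.
\item $A$ is a $K_4$, and each vertex has at most one label.
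\item $A$ is obtained from a $K_4$ on $\{t_1,t_2,u,v\}$ by replacing $uv$ with a $u$--$v$ path $W$ of length at least two. Each of $t_1$, $t_2$ and $W$ has exactly one label.
\item $A$ is an extended 3-crown.
\end{enumerate}
\end{theorem}

The next two lemmas prove necessity.

\begin{lemma}\label{lem:tree}
Let $A$ be a minimal side with a vertex $x$ such that $A-x$ has no cycle. Then \textup{(a)}, \textup{(b)} or \textup{(c)} holds.
\end{lemma}
\begin{proof}
Suppose $A$ is not a cycle. Deleting a thread leaves a cycle, so $x$ is a branch vertex. There are at least two branch vertices, and if there are exactly two, then (b) holds by Lemma~\ref{lem:facts}(ii). Assume there are at least three.

Let $T$ be the tree $A-x$, and let $T_0$ be its smallest subtree containing all branch vertices other than $x$. Then $T_0$ has at least two leaves, and they are branch vertices. A component of $T-T_0$ is a path of vertices of degree two in $A$. One of its two leaving edges goes to $T_0$ and the other goes to $x$. Its neighbour in $T_0$ is a branch vertex, so the component is a thread.

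For a leaf $y$ of $T_0$, let $\Theta_y$ be induced by $x$, $y$ and the components of $T-T_0$ attached at $y$. This is an $x$--$y$ bundle because $y$ is a branch vertex, and it contains a thread because $G$ is simple. The tree $T_y=A-\Theta_y$ misses a cycle of $\Theta_y$, so it is not a link. It contains a thread of $\Theta_{y'}$ for any other leaf $y'$, so it has exactly one label.

For distinct leaves $y,y'$, the trees $T_y,T_{y'}$ cover $V(T)$. By Lemma~\ref{lem:facts}(i), $T$ has at least two labels. Hence the labels of $T_y$ and $T_{y'}$ differ. A vertex in both trees therefore has no label, and in particular lies in no thread. A third leaf of $T_0$ would give a thread in both trees, so $T_0$ is a path $y_1\cdots y_k$. For $1<i<k$, the same observation shows that $y_i$ is a branch vertex with no label and with no component of $T-T_0$ attached to it. Thus $y_i$ is adjacent to $x$. Finally, $\Theta_{y_1}-x\subseteq T_{y_k}$ and $\Theta_{y_k}-x\subseteq T_{y_1}$ have one label each. This is (c).
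\end{proof}

\begin{lemma}\label{lem:notree}
Let $A$ be a minimal side such that $A-x$ contains a cycle for every $x\in V(A)$. Then \textup{(d)}, \textup{(e)} or \textup{(f)} holds.
\end{lemma}
\begin{proof}
The graph $A$ is not a cycle, and each vertex has at most one label by Lemma~\ref{lem:link}. An argument similar to our first step is used by Costalonga, Reid and Wu~\cite[Lemma~17]{CRW} for disjoint cycles through a given edge.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{For distinct $u,v\in V(A)$, at most one component of $A-\{u,v\}$ contains a branch vertex of $A$.}

Take cycles $C\subseteq A-v$ and $C'\subseteq A-u$. They intersect by Lemma~\ref{lem:facts}(iii), so the connected graphs $C-u$ and $C'-v$ lie in the same component of $A-\{u,v\}$. Let $L$ be any other component. A cycle within $V(L)\cup\{u\}$ would miss $C'$, and a cycle within $V(L)\cup\{v\}$ would miss $C$. Hence $L$ is a tree with at most one edge to each of $u,v$. The degrees in $A$ of its vertices sum to at most $2|V(L)|$, so they all equal two.

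\item \emph{If $S$ is a thread with ends $u,v$, then $V(S)\cup\{u,v\}$ has exactly one label, $uv\notin E(A)$, and no other thread has ends $u,v$.}

Let $c$ be the label of $S$, and let $\Theta$ be induced by $u$, $v$ and all threads with these ends. A cycle of $A-u$ misses the connected graph $\Theta-v$, so $c$ is the only label of $\Theta-v$. By symmetry, $c$ is the only label of $\Theta$. Thus $A-\Theta$ has at least two labels by Lemma~\ref{lem:facts}(i). Each of its components contains a branch vertex, as it would otherwise be a thread with ends $u,v$. By (1), $A-\Theta$ is connected and is therefore a link. Hence $\Theta$ has no cycle, which proves (2).
\end{enumerate}

Replace every thread by an edge between its ends, and call the result $M$. By (2), $M$ is simple. It has minimum degree at least three, and it is 3-connected by (1).

By Lemma~\ref{lem:facts}(i), there are vertices $t_1,t_2,t_3$ of $A$ with distinct labels. If $A$ has a thread, we choose $t_3$ in a thread; this is possible because at least two of any three distinct labels differ from the label of that thread. By (2), a thread together with its ends contains at most one $t_i$. Let $M'$ be obtained from $A$ by suppressing all vertices of degree two other than the $t_i$. Thus $M'$ is $M$ with at most three edges subdivided once. Since $A$ is a subdivision of $M'$, no vertex meets all cycles of $M'$. Form $M^+$ by adding to $M'$ a vertex $z$ adjacent to $t_1,t_2,t_3$.

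\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*,start=3]
\item \emph{$M^+$ belongs to $\Dcal$.}

Let $Z$ be a set of two vertices of $M^+$. If $z\in Z$, then $M^+-Z$ is connected because $M'$ is 2-connected. Suppose $z\notin Z$. The graph $M$ stays connected when any two vertices, any two edges, or a vertex and an edge are deleted. Hence $M'-Z$ is connected unless $Z$ consists of the ends of a subdivided edge. In that case $M'-Z$ has two components, one of which is a single vertex $t_i$. The other two vertices $t_j$ are not in $Z$, so $z$ joins the components. In every case $z$ has a neighbour outside $Z$. Thus $M^+$ is 3-connected.

A cycle of $M^+$ through $z$ gives a link in $A$. By Lemmas~\ref{lem:link} and~\ref{lem:facts}(iii), $M^+$ has no two disjoint cycles. Now apply Theorem~\ref{thm:dirac}.

\item \emph{Every vertex of $Y=V(M')\setminus\{t_1,t_2,t_3\}$ has neighbourhood $\{t_1,t_2,t_3\}$ in $M'$, and $Y\ne\varnothing$.}

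Since $z$ has degree three, $M^+$ is not $K_5$. It is not a wheel, since otherwise one vertex would meet all cycles of $M^+-z=M'$. Every other member of $\Dcal$, including $K_5-e$, has a set $X$ of three vertices and at least two further vertices, each with neighbourhood $X$. If $z\in X$, then deleting another vertex of $X$ from $M'$ leaves a star, which is impossible. Hence $z\notin X$ and $X=\{t_1,t_2,t_3\}$.

\item \emph{If $A$ has no thread, then \textup{(d)} or \textup{(f)} holds.}

Here $A=M'$ has minimum degree at least three. If $|Y|=1$, then (d) holds. Let $|Y|\ge2$, and suppose some $y\in Y$ has a label. We may assume that it differs from the labels of $t_1$ and $t_2$. The edges $yt_1$ and $yt_2$ are then links, so $A-\{y,t_1\}$ and $A-\{y,t_2\}$ have no cycles. This forces $|Y|=2$ and $t_2t_3,t_1t_3\notin E(A)$. But then $t_3$ has degree two in $A$. Hence $Y$ has no label, and (f) holds.

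\item \emph{If $A$ has a thread, then \textup{(e)} holds.}

Let $S$ be the thread containing $t_3$. If $|Y|=1$, then $M'$ has four vertices and no vertex meets all its cycles, so $M'=K_4$. Since $t_3$ has degree two in $M'$, this is not the case. Thus $Y=\{u,v\}$, where $u,v$ are the ends of $S$, and $M$ is the complete graph on $\{t_1,t_2,u,v\}$.

By (2), no thread has ends $t_1,t_2$. If there is a thread $S'\ne S$, we may therefore assume that its ends are $t_1,u$. By (2), its label is that of $t_1$, which differs from that of $S$. So $V(S)\cup\{u\}\cup V(S')$ induces a link. This link misses the cycle of $A$ corresponding to the triangle $t_1t_2v$ of $M$, a contradiction. Hence $S$ is the only thread, and (e) follows from (2).\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
By Lemmas~\ref{lem:link}, \ref{lem:tree} and~\ref{lem:notree}, it remains to check that in each of (a)--(f) every link meets every cycle. This is clear in (a). In (b), a link contains a branch vertex. In (c), it contains $x$ or the whole path $y_1\cdots y_k$. In (d), it contains two vertices. In (e), it contains both $t_1$ and $t_2$, or one of them and one of $u,v$. In (f), it contains two centres. In each case, deleting the stated vertices from $A$ leaves a forest.
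\end{proof}

Example (4) in the introduction shows that a minimal side need not be basic. One outside vertex is enough to repair this.

\begin{lemma}\label{lem:basic}
If $A$ is a minimal side that is not a matched $K_4$, then $G$ has a contractable basic subgraph $H$ with at most one vertex outside $A$. If $A$ is not a cycle, then $H$ can be chosen to be a triangle, a fan or an extended crown.
\end{lemma}
\begin{proof}
We follow the alternatives of Theorem~\ref{thm:minimal}. In (a) and (f), take $H=A$. In the other cases we either show that $A$ is a fan or an extended crown, or find $S$ and $b$ as in Lemma~\ref{lem:swap} such that $H=G[S\cup\{b\}]$ has the required form. Such an $H$ is contractable by Lemmas~\ref{lem:swap} and~\ref{lem:contract}.

In (b), (c) and (e), deleting any thread from $A$ leaves a 2-connected graph. A thread with at least two vertices forms a fan with its label, by Lemma~\ref{lem:facts}(ii), so we can take its vertex set as $S$. We may therefore assume that every thread is a single vertex.

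\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{Alternative \textup{(b)}.}

There are at least two threads, so $A$ is an extended 2-crown.

\item \emph{Alternative \textup{(c)}.}

If both bundles are triangles and neither $y_1$ nor $y_k$ has a label, then $A$ is a fan with centre $x$. By symmetry, assume that $\Theta_1$ is not a triangle or that $y_1$ has a label. Put $S=V(\Theta_1)\setminus\{x\}$, and let $b$ be its label. The graph $A-S$ is 2-connected, since it is obtained from $\Theta_2$ by successively adding vertices with two neighbours. Every vertex of $Y=S\setminus\{y_1\}$ has neighbourhood $\{x,y_1,b\}$. If $|Y|\ge2$, then $H$ is an extended 2-crown with centres $y_1,b$. If $|Y|=1$, then $\Theta_1$ is a triangle, so $y_1$ is adjacent to $b$ and $H$ is a triangle.

\item \emph{Alternative \textup{(d)}.}

At least three vertices have a label. If the fourth has none, then $A$ is an extended 3-crown with one tooth. Otherwise two vertices have the same label $b$, because $A$ is not a matched $K_4$. Let $S$ consist of these two. Then $A-S$ is a $K_2$ and $H$ is a triangle.

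\item \emph{Alternative \textup{(e)}.}

Write $W=ut_3v$, and let $b$ be its label. If neither $u$ nor $v$ is adjacent to $b$, then $A$ is an extended 3-crown with teeth $u,v$. Otherwise assume that $u$ is adjacent to $b$, and put $S=\{u,t_3\}$. Then both $A-S$ and $H$ are triangles.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
By Lemma~\ref{lem:extend}, some side disjoint from $R$ contains an essential cycle. By Lemma~\ref{lem:matched}, it contains a minimal side $A$ that is not a matched $K_4$. Apply Lemma~\ref{lem:basic} to $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:matched}(ii) and~\ref{lem:extend}, there are complementary sides $A,B$ that both contain essential cycles. Theorem~\ref{thm:rooted} with $R=B$ gives a contractable basic subgraph $H_1$ with at most one vertex in $B$.

The side $G-H_1$ is not a matched $K_4$. Indeed, if $H_1$ misses $B$, then $G-H_1$ contains an essential cycle. If $H_1$ contains a vertex $b$ of $B$, then $b$ has two neighbours in $B-b\subseteq G-H_1$, so the edges leaving $G-H_1$ are not disjoint. By Lemma~\ref{lem:matched}(i), we can apply Theorem~\ref{thm:rooted} again with $R=H_1$. This gives the second subgraph.
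\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We first specialize to the setting of~\cite{Tao}. Halin~\cite[Satz~5]{Halin1969} proved that in a minimally 3-connected graph each cycle has two or more cubic vertices. Such a graph has no matched $K_4$, so all its cycles are essential.

\begin{corollary}\label{cor:minimally}
Let $G$ be minimally 3-connected, and not a wheel or a $K_{3,n}$. Then $G$ has two contractable induced subgraphs with at most one common vertex, each of which is a cycle, a fan, a 2-crown or a 3-crown.
\end{corollary}
\begin{proof}
Every member of $\Dcal$ has a spanning wheel or a spanning $K_{3,n}$ with $n\ge3$, so $G\notin\Dcal$. By Theorem~\ref{thm:main}, it suffices to show that every extended crown $H$ of $G$ has one of the stated forms. Two adjacent centres form a triangle with a tooth, so one of them is cubic by Halin's result.

Suppose $H$ is an extended 2-crown. If its centres are nonadjacent, it is a 2-crown. Otherwise one centre is cubic, there are exactly two teeth, and $H$ is a fan centred at the other centre.

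Suppose $H$ is an extended 3-crown with $n$ teeth. A centre adjacent to $d$ other centres has degree $n+d+1$. If $n\ge2$, the centres are therefore independent. Then $H$ is a 3-crown for $n\ge3$, and a 2-crown with the two classes exchanged for $n=2$. If $n=1$, the centres induce a connected graph that is not a triangle. They form a path, and $H$ is a fan centred at its middle vertex.
\end{proof}

Theorem~\ref{thm:main} also gives Barnette's result in the form quoted in the introduction. Every basic subgraph other than a cycle contains one of the two configurations named there, and so does every member of $\Dcal$ other than $K_5$. For graphs without cubic vertices, we obtain a second cycle in the result of Thomassen and Toft.

\begin{corollary}\label{cor:cycles}
Let $G$ be a 3-connected graph other than $K_5$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $G$ has minimum degree at least four, then it has two contractable induced cycles with at most one common vertex.
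\item If $G$ is 4-connected or has girth at least five, then it has two disjoint contractable induced cycles.
\end{enumerate}
\end{corollary}
\begin{proof}
Fans, extended crowns and the members of $\Dcal\setminus\{K_5\}$ all contain a cubic vertex and a cycle of length at most four. Thus $G\notin\Dcal$ in both parts, and (1) follows from Theorem~\ref{thm:main}.

For (2), Lemmas~\ref{lem:extend} and~\ref{lem:matched} give two disjoint minimal sides, neither of which is a matched $K_4$. If the girth is at least five, both are cycles by Lemma~\ref{lem:basic}. Suppose $G$ is 4-connected. Alternatives (b), (c), (e) and (f) of Theorem~\ref{thm:minimal} require a cubic vertex. In (d), two vertices would have the same label, and this pair would have only three other neighbours in a graph of order at least seven. So again both sides are cycles.
\end{proof}

The cycles in (1) cannot always be disjoint. Take three vertices $a,b,c$ and at least four copies of $K_4$. In each copy, join two vertices to $a$, the third to $b$ and the fourth to $c$. This graph is 3-connected and has minimum degree four. No triangle within a copy is contractable. Any other induced cycle avoiding $a$ uses just the neighbours of $b$ and $c$ in some copy, and $a$ separates the rest of that copy in the complement of the cycle. Hence all contractable induced cycles pass through $a$.

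Finally, we reverse the reduction. Call a graph $G$ a \emph{basic expansion} of $G'$ if $G$ has minimum degree at least three and $G'=G/H$ for a basic subgraph $H$ that is joined to $G-H$ by three disjoint edges, and possibly by others.

\begin{lemma}\label{lem:expand}
A basic expansion of a 3-connected graph is 3-connected.
\end{lemma}
\begin{proof}
With the notation above, both $H$ and $B=G-H$ are 2-connected. Let $Z$ be a set of two vertices of $G$. If $Z\subseteq V(B)$, then $G-Z$ is connected because $G'-Z$ is. If $H-Z$ and $B-Z$ are both connected, one of the three disjoint edges joins them. In the remaining case, $Z\subseteq V(H)$ and $H-Z$ is disconnected. If $H$ is a cycle, a fan or an extended 2-crown, every component of $H-Z$ contains a vertex of degree two in $H$. If $H$ is an extended 3-crown, every component contains a centre. Each of these vertices has a neighbour in $B$, so $G-Z$ is connected.
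\end{proof}

Conversely, if $H$ is a contractable basic subgraph of a 3-connected graph $G$, then $G$ is a basic expansion of $G/H$ by Menger's theorem. Induction with Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:chain}
A graph is 3-connected if and only if it can be obtained from a member of $\Dcal$ by a sequence of basic expansions.
\end{corollary}

In contrast with the construction in~\cite{Tao}, no edge additions are needed between the expansions. The reduction can also preserve a chosen 2-connected subgraph $R$, since contracting a subgraph with at most one vertex in $R$ leaves a copy of $R$ intact. By Theorem~\ref{thm:rooted}, such contractions can be continued until $R$ meets every essential cycle.

\end{document}
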